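\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pw}{\mathsf{P}}
\newcommand{\de}{\mathsf{h}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title{Capacity region of the Gaussian multi-pair bidirectional relay network to within a logarithmic total gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the multi-pair bidirectional relay network, $M$ pairs of users exchange messages through one relay. The cut-set bound is known to be tight in the linear deterministic model. In the Gaussian model the best known approximations lose about half a bit per user, hence about $M$ bits in all. We show that for all $M$ and all channel gains, with a full-duplex or half-duplex relay, every point of the cut-set region can be achieved after giving up at most $3\log_2M+20$ bits \emph{in total}. Some networks force a loss of $2\log_2M-3$ bits, so the order is optimal. Our scheme uses the downlink as feedback, and this is necessary. If the users' signals depend only on their own messages, we show that a loss of half a bit per user suffices for every $M$, and that the worst-case total loss is at least $M-1$ bits.
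\end{abstract}

\section{Introduction}

Two-way communication goes back to Shannon \cite{Shannon}, and relaying to van der Meulen \cite{Meulen}. The two meet in the bidirectional relay channel, where a relay can serve both directions at once by forwarding the sum of the two messages. Lattice codes allow the relay to decode this sum over a Gaussian channel \cite{Wilson}, and they achieve the capacity region to within $1/2$ bit per user \cite{Nam}.

Avestimehr, Khajehnejad, Sezgin and Hassibi \cite{AKSH} considered $M$ pairs sharing one relay. They proved that the cut-set bound is tight in the linear deterministic model of \cite{ADT}, for a full-duplex relay and for a half-duplex relay with a fixed schedule. They left the approximation of the Gaussian capacity region as a problem. For two pairs, the same authors obtained a gap of $3/2$ bits per user and real dimension \cite{SAKH}. Yuan, Xin, Liew and Li \cite{Yuan} reduced this to $1/2$ bit for \emph{restricted} encoders, which ignore what they receive. For a class of $M$-pair networks, \cite{SCAF} reports gaps per user of $(M+\log M)/(2M)$ bits in general and $(M-1+\log M)/(2M)$ bits with restricted encoders. Summed over the users, these gaps are linear in $M$. For general Gaussian relay networks a linear gap to the cut-set bound is unavoidable \cite{WuOzgur}, while the diamond network has a logarithmic one \cite{Chern}.

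In this paper we show that the worst-case total gap of the multi-pair network is $\Theta(\log M)$. The obstacle is that the real sum of two independent signals has twice the power of either. It therefore occupies half a bit more of the signal level space than the modulo-two sum of the deterministic model. We prove that restricted encoders cannot avoid paying for this ``carry'' once per pair. For them, $1/2$ bit per user is achievable for all $M$ and is the best constant. We then show that users who listen to the relay can make the carries almost free.

Feedback was already known to enlarge the capacity region of some single-pair two-way relay channels \cite{Fong}. Our scheme applies the recursion of Schalkwijk and Kailath \cite{SK} to a sum that neither sender knows. Correlating two senders through feedback is due to Ozarow \cite{Ozarow}, and modulo operations are used to control power in such recursions in \cite{BenYishai}. We take the splitting of the traffic into two-way and one-way streams from \cite{AKSH,SAKH}.

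Section \ref{sec:model} gives the model. Section \ref{sec:main} states the results and proves the logarithmic gap. Section \ref{sec:restricted} treats restricted encoders, and Section \ref{sec:converse} proves the lower bounds on the gaps. Section \ref{sec:remarks} contains remarks, including an extension to adaptive half-duplex schedules, and Section \ref{sec:conc} concludes.

\section{System model}\label{sec:model}

The users are $A_1,B_1,\dots,A_M,B_M$, and $\bar u$ denotes the partner of user $u$. User $u$ has a message $W_u$ of rate $R_u$ for $\bar u$. The messages are independent and uniform. At time $t$ the relay and user $u$ receive
\[
Y[t]=\sum_u h_uX_u[t]+Z[t],\qquad Y_u[t]=g_uX_R[t]+Z_u[t].
\]
The gains $h_u,g_u\ge0$ are arbitrary and known to all nodes. The noises are independent standard normal variables, and every node has expected average power at most $1$. The relay's input $X_R[t]$ is a function of $Y^{t-1}$, and $X_u[t]$ is a function of $(W_u,Y_u^{t-1})$. The encoders are \emph{restricted} if $X_u[t]$ depends on $W_u$ only. User $u$ decodes $W_{\bar u}$ from $W_u$ and its outputs. A rate tuple is \emph{achievable} if it lies in the closure of the set of tuples attainable with vanishing average error probability.

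A half-duplex relay listens during a predetermined fraction $\tau\in(0,1)$ of the time and transmits otherwise. Powers are then averaged over the time in which the link is in use. We put $(\alpha,\beta)=(\tau,1-\tau)$ in this case, and $(\alpha,\beta)=(1,1)$ for a full-duplex relay.

Logarithms are to base $2$, $C(x)=\frac12\log(1+x)$, and $\de$ is differential entropy. For a vector $R$ and a set $\cS$ we write $R(\cS)=\sum_{u\in\cS}R_u$. A \emph{cut} is a nonempty set $\cS$ of users with at most one member from each pair. Let
\begin{equation}\label{eq:UD}
U(\cS)=C\Big(\big(\textstyle\sum_{u\in\cS}h_u\big)^2\Big),\qquad
D(\cS)=C\Big(\textstyle\sum_{u\in\cS}g_{\bar u}^2\Big).
\end{equation}
By the cut-set bound \cite{EGK}, every achievable tuple lies in
\[
\overline{\mathcal C}=\{R\ge0:\ R(\cS)\le\min(\alpha U(\cS),\beta D(\cS))\text{ for all cuts }\cS\}.
\]
With a full-duplex relay and restricted encoders, it lies in the smaller region
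\[
\overline{\mathcal C}_0=\Big\{R\ge0:\ R(\cS)\le\min\Big(C\big(\textstyle\sum_{u\in\cS}h_u^2\big),\,C\big(\max_{u\in\cS}g_{\bar u}^2\big)\Big)\text{ for all cuts }\cS\Big\}.
\]
Indeed, the users' inputs are then independent, which gives the first bound. Also, $X_R$ does not depend on the downlink noises. The strongest destination of $\cS$, given the messages held by the other destinations, can therefore simulate each of their decoders, which gives the second bound. For $M=2$ this is \cite[Proposition 1]{Yuan}.

\section{Capacity region of the Gaussian multi-pair bidirectional relay network}\label{sec:main}

We begin with the two main results. Let
\[
\Delta_U=\log M+5,\qquad \Delta_D=\tfrac12\log M+5 .
\]

\begin{thm}\label{thm:main}
Let $M\ge1$. Parts (a) and (b) hold for all gains, with a full-duplex or half-duplex relay.
\begin{itemize}
\item[(a)] A tuple $R\ge0$ is achievable if, for every cut $\cS$,
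\[
R(\cS)\le\min\big([\alpha U(\cS)-\Delta_U]^+,\ [\beta D(\cS)-\Delta_D]^+\big).
\]
\item[(b)] For every $R\in\overline{\mathcal C}$ there is an achievable $R'\le R$ with $\sum_u(R_u-R'_u)\le3\log M+20$.
\item[(c)] There is a full-duplex $M$-pair network whose sum capacity is at least $2\log M-3$ bits below the largest sum rate in $\overline{\mathcal C}$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:restricted}
Let $M\ge1$, let the relay be full-duplex, and let the encoders be restricted.
\begin{itemize}
\item[(a)] For all gains and every $R\in\overline{\mathcal C}_0$, the tuple $([R_u-\frac12]^+)_u$ is achievable.
\item[(b)] For every $\varepsilon>0$ there is an $M$-pair network whose sum capacity is at least $M-1-\varepsilon$ bits below the largest sum rate in $\overline{\mathcal C}_0$.
\end{itemize}
In particular, no constant smaller than $\frac12$ works in (a) for all $M$.
\end{thm}

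As an example, let $b$ be large, put $L=\log b$, and consider the full-duplex network
\begin{equation}\label{eq:example}
h_{A_j}=h_{B_j}=b^{\,j},\qquad g_{A_j}=g_{B_j}=b^{\,M+1-j},\qquad 1\le j\le M.
\end{equation}
Every cut $\cS$ involves an uplink gain and a downlink gain of at least $b^{|\cS|}$. Hence $(L,\dots,L)\in\overline{\mathcal C}_0\subseteq\overline{\mathcal C}$. In the deterministic model this point is achieved by giving pair $j$ the uplink levels between $(j-1)L$ and $jL$. In the Gaussian model, a pair that sends independent lattice codewords of rate $x$ over interference of power $N$ raises the interference for the next pair to $2\cdot4^xN$. These factors of $2$ accumulate.

We will replace the factor $2$ by $1+2\epsilon$. The two users send large signals that nearly cancel, and the relay can predict most of what remains. The price is a factor of about $\epsilon^{-2}$ in transmit power. Unlike the interference, this factor does not accumulate from pair to pair, so we can take $\epsilon$ of order $1/M$.

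\subsection{Reduction to streams}

A pair with $R_u\ge R_{\bar u}$ is split into two \emph{streams}:
\begin{itemize}
\item a two-way stream of rate $R_{\bar u}$ in each direction, with uplink gain $\min(h_u,h_{\bar u})$ and downlink gain $\min(g_u,g_{\bar u})$;
\item a one-way stream from $u$ to $\bar u$ of rate $R_u-R_{\bar u}$, with uplink gain $h_u$ and downlink gain $g_{\bar u}$.
\end{itemize}
We discard streams of rate zero. This leaves $K\le2M$ streams, with rates $r_j$ and gains $h_j,g_j$. The gains are positive if $R\in\overline{\mathcal C}$. For a set $J$ of streams, define $U(J)$ and $D(J)$ as in \eqref{eq:UD}, using the gains of the streams. Sort the streams by increasing $h_j$ and call the initial segments \emph{uplink segments}. Sorting by increasing $g_j$ gives the \emph{downlink segments}. We use the following observation.
\begin{itemize}
\item[($*$)] For every nonempty $J$ there is a cut $\cS$ with $R(\cS)\ge r(J)$ whose gains $(h_u)_{u\in\cS}$ form a sub-multiset of $(h_j)_{j\in J}$. The same holds, with a possibly different cut, for $(g_{\bar u})_{u\in\cS}$ and $(g_j)_{j\in J}$.
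\end{itemize}
To see this, take one user from each pair represented in $J$. If the one-way stream of the pair is in $J$, take its sender. Otherwise take the user $u$ with the smaller $h_u$, respectively the smaller $g_{\bar u}$.

\begin{lemma}\label{lem:main}
Consider streams as above, with positive gains. Any rates $r_j\ge0$ are achievable on them if $r(J)\le[\alpha U(J)-\Delta_U]^+$ for all uplink segments $J$, and $r(J)\le[\beta D(J)-\Delta_D]^+$ for all downlink segments $J$.
\end{lemma}

We first construct the code for one two-way stream, and then prove the lemma.

\subsection{A feedback recursion for one pair}

The \emph{power} of a random vector $W\in\mathbb R^k$ is $\pw(W)=\E\|W\|^2/k$. Two random vectors are \emph{orthogonal} if their expected inner product is zero.

We use dithered lattice quantizers \cite{ZF}. For every $\zeta>0$ there is a dimension $k$ such that, for every $\delta>0$, some lattice $\Lambda\subset\mathbb R^k$ has the following property: a vector $\Theta$ uniform on its Voronoi cell has power $\delta$ and satisfies $\de(\Theta)/k\ge\frac12\log(2\pi e\delta)-\zeta$. Let $Q_\delta(W)$ be the lattice point nearest to $W+\Theta$, minus $\Theta$. If $\Theta$ is independent of $(W,W')$, then $\Xi=Q_\delta(W)-W$ is independent of $(W,W')$, has mean zero and power $\delta$, and
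\begin{equation}\label{eq:ecdq}
\tfrac1kH(Q_\delta(W)\mid\Theta,W')=\tfrac1k\big(\de(W+\Xi\mid W')-\de(\Xi)\big)\le C\big(\pw(W-W')/\delta\big)+\zeta .
\end{equation}
Every quantization below uses a fresh dither, known to all nodes.

Fix integers $x,T\ge1$ and reals $\epsilon,N>0$, and put
\[
\lambda=2^x,\quad \gamma=1-\lambda^{-2},\quad \delta_1=\frac N\epsilon,\quad \delta_2=\frac{N+\delta_1}{\epsilon},\quad \sigma^2=\lambda^2(N+\delta_1),\quad \kappa=1-\frac{\delta_1}{\sigma^2}.
\]
Users $A$ and $B$ hold independent uniform \emph{symbols} $\mathbf a,\mathbf b\in\{0,\dots,m-1\}^k$, where $m=\lambda^T$. Their first signals, as received by the relay, are $X_1=\theta(\mathbf a-\E\mathbf a)$ and $X'_1=\theta(\mathbf b-\E\mathbf b)$. Here $\theta^2=6(\lambda^2-1)N/(m^2-1)$, so each has power $(\lambda^2-1)N/2$.

In round $t=1,\dots,T$ the relay observes $S_t+V_t$, where $S_t=X_t+X'_t$. It holds a prediction $\hat S_t$ of $S_t$, with $\hat S_1=0$. Write $E_t=S_t-\hat S_t$. The recursion is
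\begin{equation}\label{eq:rec}
\begin{aligned}
\tilde S_t&=\hat S_t+\gamma(E_t+V_t), & F_t&=\kappa\,Q_{\delta_1/\kappa}(\tilde S_t), & G_t&=Q_{\delta_2}(X_t),\\
\hat S_{t+1}&=\lambda(\tilde S_t-F_t), & X_{t+1}&=\lambda(X_t-G_t), & X'_{t+1}&=\lambda(X'_t+G_t-F_t).
\end{aligned}
\end{equation}
The relay computes $F_t$, user $A$ computes $G_t$, and user $B$ must be told both. The term $G_t$ keeps the individual signals small and cancels in their sum:
\begin{equation}\label{eq:sum}
S_{t+1}=\lambda(S_t-F_t).
\end{equation}

\begin{lemma}\label{lem:rec}
Let the disturbances $V_1,\dots,V_T$ have mean zero and power $N$, and be independent of each other, of the symbols and of the dithers. Then:
\begin{itemize}
\item[(i)] $E_t$ is a linear function of $S_1,V_1,\dots,V_{t-1}$, and $\pw(E_t+V_t)=\lambda^2N$.
\item[(ii)] $X_t$ and $X'_t$ have power at most $\lambda^2N(1+1/\epsilon)^2$.
\item[(iii)] Conditionally on the dithers, $\frac1kH(F_t)\le x+C(\epsilon)+\zeta$ and $\frac1kH(G_t\mid X'_t,F_t)\le C(\epsilon)+\zeta$.
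\item[(iv)] Some integer vector $\mathbf s$, a function of $F_1,\dots,F_T$, satisfies $H(\mathbf a+\mathbf b-\mathbf s)\le k\,c(\epsilon)$, where $c(\epsilon)$ depends only on $\epsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I_t=E_t+V_t$. By \eqref{eq:rec} and \eqref{eq:sum}, $E_{t+1}=\lambda(S_t-\tilde S_t)=\lambda(E_t-\gamma I_t)$, which gives the linearity in (i). We claim that $\pw(E_t)=\gamma\lambda^2N$ and that $E_t$ is orthogonal to $I_1,\dots,I_{t-1}$. This holds for $t=1$. If it holds for $t$, then $I_t$ has power $\lambda^2N$ and is orthogonal to $I_1,\dots,I_{t-1}$. Moreover, $\gamma I_t$ is the projection of $E_t$ on $I_t$. So $E_{t+1}$ is orthogonal to $I_1,\dots,I_t$ and has power $\lambda^2(\gamma-\gamma^2)\lambda^2N=\gamma\lambda^2N$. This proves the claim and (i).

Write $F_t=\kappa(\tilde S_t+\Xi_t)$ and $G_t=X_t+\Xi'_t$. The quantization errors $\Xi_t,\Xi'_t$ are independent of each other and of all the $E_s$ and $I_s$. The vector $\hat S_t$ is a linear combination of the $I_s$ and $\Xi_s$ with $s<t$, so it is orthogonal to $I_t$. If $\pw(\hat S_t)\le\lambda^2\delta_1$, it follows that $\pw(\tilde S_t)\le\sigma^2$ and
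\[
\pw(\tilde S_t-F_t)=\pw\big((1-\kappa)\tilde S_t-\kappa\Xi_t\big)\le(1-\kappa)^2\sigma^2+\kappa\delta_1=\delta_1 .
\]
Then $\pw(\hat S_{t+1})\le\lambda^2\delta_1$, so these bounds hold for all $t$. The vector $S_t-\tilde S_t=E_{t+1}/\lambda$ has power $\gamma N$ and is orthogonal to $\tilde S_t-F_t$. Hence
\begin{equation}\label{eq:SF}
\pw(S_t-F_t)\le N+\delta_1 .
\end{equation}

Now $X_{t+1}=-\lambda\Xi'_t$ and $X'_{t+1}=\lambda(S_t-F_t+\Xi'_t)$. Both have power at most $\lambda^2(N+\delta_1+\delta_2)=\lambda^2N(1+1/\epsilon)^2$, and so do $X_1$ and $X_1'$. This proves (ii).

For (iii), apply \eqref{eq:ecdq} to $F_t$ with $W'=0$, and note that $C(\kappa\sigma^2/\delta_1)=\frac12\log(\sigma^2/\delta_1)=x+C(\epsilon)$. Then apply it to $G_t$ with $W'=F_t-X'_t$, using \eqref{eq:SF}.

Finally, \eqref{eq:sum} gives $S_1-\sum_{t=1}^T\lambda^{1-t}F_t=\lambda^{1-T}(S_T-F_T)$. By \eqref{eq:SF} this has power at most $\lambda^2m^{-2}N(1+1/\epsilon)\le\theta^2(1+1/\epsilon)$. Thus the $F_t$ determine an estimate of $\mathbf a+\mathbf b$ with error power at most $1+1/\epsilon$. Let $\mathbf s$ be the nearest integer vector; rounding at most doubles the error. An integer vector of power at most $4(1+1/\epsilon)$ has entropy per coordinate bounded in terms of $\epsilon$ alone, which proves (iv).
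\end{proof}

\subsection{Combining the streams}

\begin{proof}[Proof of Lemma \ref{lem:main}]
\emph{Step 1: integer rates.} Consider the polytope of vectors $x\ge0$ with $x(J)\le\lceil r(J)/\alpha\rceil$ for all uplink and downlink segments $J$. It contains $r/\alpha$. Its constraints are indexed by the union of two chains, so its matrix is totally unimodular and its vertices are integral \cite[Ch.~41]{Schrijver}. By time sharing, it suffices to achieve $x_j$ bits per uplink channel use for an integral point $x$. For segments with $x(J)>0$ we have $r(J)>0$, and so
\begin{equation}\label{eq:int}
x(J)\le U(J)-\log M-4\quad\text{(uplink)},\qquad
\alpha x(J)\le\beta D(J)-\tfrac12\log M-4\quad\text{(downlink)}.
\end{equation}

\emph{Step 2: choice of the parameters.} Suppose that $0<w_1\le\dots\le w_K$, that $y_0=1$, and that $y_j-1\le c\,(w_1+\dots+w_j)$ for all $j$. Then
\begin{equation}\label{eq:abel}
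\sum_{j=1}^K\frac{y_j-y_{j-1}}{w_j}\le cK .
\end{equation}
Indeed, the left side is nondecreasing in each of $y_1,\dots,y_K$, and it equals $cK$ when all the constraints are tight.

Number the streams in uplink order and let $a_j=2^{x_1+\dots+x_j}$. By \eqref{eq:int}, $a_j-1\le(h_1+\dots+h_j)/(16M)$. Put $\epsilon_j=4a_j/h_j$ if $x_j\ge1$, and $\epsilon_j=0$ otherwise. Since $a_j\le2(a_j-a_{j-1})$ when $x_j\ge1$, inequality \eqref{eq:abel} gives
\begin{equation}\label{eq:eps}
\sum_j\epsilon_j\le\frac{8K}{16M}\le1 .
\end{equation}

Stream $j$ will need at most $d_j=\frac\alpha\beta\big(x_j+2C(2\epsilon_j)\big)$ bits per downlink channel use. By \eqref{eq:eps}, $\sum_j2C(2\epsilon_j)\le2\log e<3$. So by \eqref{eq:int}, every downlink segment has $d(J)=0$ or $d(J)\le D(J)-\frac12\log M-1$. In both cases $4^{d(J)}-1\le\sum_{j\in J}g_j^2/(4M)$. Number the streams, for this paragraph only, in downlink order. Superposition coding \cite{EGK} delivers rate $d_j$ to every user with gain at least $g_j$, simultaneously for all $j$, with any power exceeding
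\[
\sum_j\frac{4^{d_1+\dots+d_j}-4^{d_1+\dots+d_{j-1}}}{g_j^2}.
\]
By \eqref{eq:abel} this is at most $K/(4M)\le\frac12$. So the downlink supports the rates $d_j$.

\emph{Step 3: the uplink signals.} Drop the streams with $x_j=0$, and number the others $1,\dots,K$ in uplink order. Choose $\zeta$, and with it $k$, so that $C(\epsilon_j)+\zeta<C(2\epsilon_j)$ for all $j$. Fix $T$ and let $n$ be large.

A \emph{session} consists of $T^K$ slots of $nk$ uplink channel uses each. The slots are indexed by $\bt\in\{1,\dots,T\}^K$ and occur in lexicographic order. A \emph{$j$-line} is a set of $T$ slots that differ only in $t_j$. A \emph{$j$-block} is the set of all slots with given $t_1,\dots,t_j$. Stream $j$ works along the $j$-lines, so stronger streams finish their recursions between consecutive rounds of weaker ones.

We first define an ideal system, in which every node is handed the quantities it needs. Signals are specified as received by the relay. Let $V_0(\bt)$ be the relay's noise in slot $\bt$, and let $N_0=1$. For $j=1,\dots,K$ we proceed as follows.
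\begin{itemize}
\item If stream $j$ is one-way, its sender transmits in each slot a codeword $\Gamma$ from a fresh i.i.d.\ Gaussian codebook of rate $x_j-1/T$ and power $(4^{x_j}-1)N_{j-1}$. We set $V_j=V_{j-1}+\Gamma$ and $N_j=4^{x_j}N_{j-1}$.
\item If stream $j$ is two-way, we run $n$ parallel copies of \eqref{eq:rec} on each $j$-line, with $(x,\epsilon,N)=(x_j,\epsilon_j,N_{j-1})$ and fresh symbols and dithers. Round $t_j$ takes place in slot $\bt$, with disturbance $V_{j-1}(\bt)$. In the same slot, user $A$ also sends a random bin index of its $n$ values of $G_{t_j}$, at a rate strictly between $C(\epsilon_j)+\zeta$ and $C(2\epsilon_j)$. For this it uses a codeword $\Gamma$ from a fresh Gaussian codebook of power $2\epsilon_j4^{x_j}N_{j-1}$. We set $V_j=V_{j-1}+E_{t_j}+\Gamma$ and $N_j=(1+2\epsilon_j)4^{x_j}N_{j-1}$.
\end{itemize}

Each $G_t$ depends only on $A$'s symbols and on dithers, so no codeword index depends on any codebook. The transmitted codewords are therefore i.i.d.\ Gaussian, and independent of each other and of the noise, symbols and dithers. Induction on $j$ with Lemma \ref{lem:rec}(i) now shows two things. First, $V_j(\bt)$ consists of $n$ i.i.d.\ vectors of mean zero and power $N_j$. Second, it is a linear function of the noise, and of the codewords and initial signals of streams $1,\dots,j$, in the slots that agree with $\bt$ in coordinates $j+1,\dots,K$. In particular the disturbances along a $(j+1)$-line are independent, so Lemma \ref{lem:rec} applies to the next stream.

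We have $4^{x_j}N_{j-1}\le a_j^2\exp(2\sum_{i<j}\epsilon_i)$. Also $(1+\epsilon)^2+2\epsilon^3\le e^{2\epsilon}$ for $0\le\epsilon\le1$. By Lemma \ref{lem:rec}(ii) and \eqref{eq:eps}, the received power of each sender in stream $j$ is at most
\[
4^{x_j}N_{j-1}\big[(1+1/\epsilon_j)^2+2\epsilon_j\big]\le e^2\,\frac{a_j^2}{\epsilon_j^2}=\frac{e^2}{16}\,h_j^2<\frac{h_j^2}2 .
\]
A user $u$ sends in at most two streams, both with $h_j\le h_u$, and its two signals are orthogonal. So its transmit power is less than $1$.

\emph{Step 4: decoding.} Assume for now that downlink messages are delivered between consecutive slots. The relay processes stream $j$ at the end of each $j$-block, taking larger $j$ first when several blocks end together. We show by downward induction on $j$ that at this moment it knows the total received signal of every stream $i>j$ throughout the block. For $j=K$ there is nothing to prove.

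In each slot $\bt$ of the block, the relay subtracts these signals. It also subtracts its predictions $\hat S$ for the two-way streams $i\le j$, which are zero or were computed at the end of an earlier $i$-block. What remains is $V_j(\bt)$. The interference $V_j-\Gamma$ is independent of the codebook of $\Gamma$. Nearest-neighbor decoding therefore recovers $\Gamma$ at any rate below $C(\text{signal power}/\text{interference power})$ \cite{Lapidoth}, and our rates satisfy this. If stream $j$ is one-way, the relay forwards the decoded message.

If stream $j$ is two-way, the relay removes $\Gamma$, obtains $E_{t_j}+V_{j-1}(\bt)$, and performs its part of \eqref{eq:rec}. It forwards $A$'s bin index, together with a bin index of the $n$ values of $F_{t_j}$ at rate $x_j+C(2\epsilon_j)$. By Lemma \ref{lem:rec}(iii) and the Slepian--Wolf binning argument \cite{EGK}, both users recover $F_{t_j}$, and $B$ then recovers $G_{t_j}$. The downlink load is as claimed in Step 2.

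When a $j$-line is complete, the relay and both users know the vector $\mathbf s$ of Lemma \ref{lem:rec}(iv). From now on $\mathbf a,\mathbf b,\mathbf s$ denote the concatenations over the $n$ copies. We remove the remaining error by linear hashing, as in \cite{KM}. Take a prime $p>2m$ and a uniformly random $\ell\times nk$ matrix $\mathbf H$ over $\mathbb F_p$, where $\ell=\lceil nk(c(\epsilon_j)+1)/\log p\rceil$. Reveal $\mathbf H$, $\mathbf{Ha}$ and $\mathbf{Hb}$ to all nodes in advance; Step 5 removes this assumption.

With probability tending to one, $\mathbf a+\mathbf b-\mathbf s$ lies in a fixed set of at most $2^{nk(c(\epsilon_j)+1/2)}$ vectors, and its hash identifies it modulo $p$ within that set. The entries of $\mathbf a+\mathbf b$ lie in $[0,p)$, so all three nodes learn $\mathbf a+\mathbf b$ exactly. Each user obtains its partner's symbols, and the relay obtains $S_1,\dots,S_T$ from \eqref{eq:sum}. Every $(j-1)$-block is a union of $j$-lines, so the induction is complete.

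\emph{Step 5: scheduling and derandomization.} Divide time into frames containing $T^Knk$ uplink uses and $\frac\beta\alpha T^Knk$ downlink uses. Session $\nu$ uses its $i$th slot in frame $\nu+2i$. The downlink messages produced after that slot are sent in frame $\nu+2i+1$. A frame contains at most one $i$th slot and one $i$th batch of messages for each $i$. Its load is thus at most that of one session, which both links support. With many sessions the initial and final idle time is negligible.

Keep $T$ and the number of sessions fixed, and let $n\to\infty$. A node that would exceed its energy budget falls silent, and we count this as an error; by the law of large numbers its probability vanishes. The real system agrees with the ideal one until the first error, and the number of decoding steps is fixed. So the total error probability vanishes.

Each revealed hash value has at least $m^{nk}p^{-\ell}/n$ preimages in $\{0,\dots,m-1\}^{nk}$, except with probability at most $1/n$. We can therefore fix the codebooks, bins, dithers, matrices and hash values so that all these preimage sets are this large and the conditional error probability vanishes. Under this conditioning, the symbol vectors are independent and uniform on their preimage sets. We take these sets as the message sets. The rate of a two-way stream $j$ is then at least $x_j-(c(\epsilon_j)+1)/T-o(1)$. Letting $T\to\infty$ finishes the proof.
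\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and (b)]
Part (a) follows from ($*$) and Lemma \ref{lem:main}. For (b), ($*$) gives $r(J)\le\min(\alpha U(J),\beta D(J))$ for all $J$. Lower the stream rates so that the sum $r(J)$ over each uplink segment becomes $[r(J)-\Delta_U]^+$. Then do the same along the downlink segments with $\Delta_D$. The resulting rates satisfy Lemma \ref{lem:main}, and their sum has dropped by at most $\Delta_U+\Delta_D$. Each stream contributes to the rates of at most two users, so the users lose at most $2(\Delta_U+\Delta_D)=3\log M+20$ bits.
\end{proof}

\section{Half a bit per user with restricted encoders}\label{sec:restricted}

We now prove Theorem \ref{thm:restricted}(a). Let $R\in\overline{\mathcal C}_0$, and let the messages have rates arbitrarily close to $R'_u=[R_u-\frac12]^+$ from below. View them as strings over a prime field, with lengths measured in bits, and pad them with zeros on the right. The relay will learn $W_{A_i}\oplus W_{B_i}$ for each $i$ and broadcast these sums. The uplink signals are those of \cite{SAKH,Yuan}, and the idea of regrouping the decoded bits for the downlink is from \cite{Yuan}.

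\emph{Uplink.} We use successive compute-and-forward \cite{Wilson,Nazer}, in the following form (see also \cite[Sec.~III-B]{Yuan}). Independent layers are decoded and subtracted in turn. Let $P$ be the total received power of the current layer, and let $N$ be one plus that of the later layers. A single-user layer supports any rate below $C(P/N)$. Suppose instead that two users send codewords of one nested lattice code, each received with power $P/2$. Then the sum of their messages can be decoded, and the layer subtracted, at any rate below $C(P/N)-\frac12$. A layer for which this number is not positive is left silent.

Name the users so that $h_{A_i}\ge h_{B_i}$. Give pair $i$ a lattice layer of total power $2h_{B_i}^2$, and give $A_i$ a single-user layer of power $h_{A_i}^2-h_{B_i}^2$. Let $\mathcal P$ be the polymatroid $\{z\ge0: z(J)\le C(P(J))\text{ for all sets $J$ of layers}\}$. Denote the coordinates of these two layers by $z_i$ and $z'_i$. The maximal vertices of $\mathcal P$ correspond to the decoding orders. By time sharing, the layer rates $[z_i-\frac12]^+$ and $z'_i$ are achievable for any point of $\mathcal P$.

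It suffices to find a point of $\mathcal P$ with $z_i\ge R_{B_i}$ and $z_i+z'_i\ge R_{A_i}$ for all $i$. The lattice layer then carries $W_{B_i}$ and the beginning of $W_{A_i}$, and the other layer carries the rest of $W_{A_i}$. By the separation theorem, such a point exists if, for all weights $w_u\ge0$,
\[
\sum_uw_uR_u\le\max_{\mathcal P}\sum_i\big((w_{A_i}+w_{B_i})z_i+w_{A_i}z'_i\big)=\int_0^\infty C(P(J_s))\,ds .
\]
Here $J_s$ is the set of layers whose coefficient exceeds $s$, and the equality is the greedy formula for polymatroids \cite{Schrijver}. Let $\cS_s$ contain $A_i$ when $s<w_{A_i}$, and $B_i$ when $w_{A_i}\le s<w_{A_i}+w_{B_i}$. This set is empty or a cut, and $\sum_{u\in\cS_s}h_u^2\le P(J_s)$. Hence $R(\cS_s)\le C(P(J_s))$. Integrating over $s$ gives the required inequality.

\emph{Downlink.} Form the streams of the unreduced tuple $R$. Number them in downlink order, with two-way streams first in case of ties. Let $\omega_j=4^{-(r_1+\dots+r_j)}$, so that $\omega_0=1$. By ($*$), $1/\omega_j\le1+g_j^2$. The relay sends $\sum_j\Gamma_j$, where $\Gamma_j$ comes from an i.i.d.\ Gaussian codebook of length $n$ and power $\omega_{j-1}-\omega_j$. For the two-way stream of pair $i$, the codeword is indexed by the first $n\min(R_{A_i},R_{B_i})$ bits of $W_{A_i}\oplus W_{B_i}$. For the one-way stream it is indexed by the first $n\max(R_{A_i},R_{B_i})$ bits.

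Consider a user $\bar u$ with $R_u>\frac12$. Let $j$ be the stream of its pair that is indexed by $nR_u$ bits, and put $\nu=g_{\bar u}^{-2}\le g_j^{-2}$. For $i\le j$,
\[
I(\Gamma_i;Y_{\bar u}\mid\Gamma_1,\dots,\Gamma_{i-1})=\tfrac12\log\frac{\omega_{i-1}+\nu}{\omega_i+\nu}=r_i-\big[C(\nu/\omega_i)-C(\nu/\omega_{i-1})\big].
\]
The brackets are nonnegative, and their sum is at most $C(1+\nu)-C(\nu)<\frac12$. The layers are independent, so every $J\subseteq\{1,\dots,j\}$ satisfies
\begin{equation}\label{eq:joint}
I\big(\Gamma_J;Y_{\bar u}\mid\Gamma_{\{1,\dots,j\}\setminus J}\big)>r(J)-\tfrac12 .
\end{equation}

The user looks for indices of layers $1,\dots,j$ that can arise given its own message and whose codewords are jointly typical with its output. Consider the candidates that give a wrong $W_u$ and differ from the true indices exactly on $J$. Each other pair contributes at most $2^{nr(J')}$ choices, where $J'$ is its part of $J$. In the user's own pair only the first $n(R_u-\frac12)$ bits are unknown, so this pair contributes at most $2^{n(r(J')-1/2)}$ choices. This includes the case in which only its one-way layer is wrong, since the first $nR_{\bar u}$ bits are then correct. In all there are at most $2^{n(r(J)-1/2)}$ such candidates. By \eqref{eq:joint} and the packing lemma \cite{EGK}, the error probability vanishes. \hfill$\square$

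\section{Lower bounds on the gaps}\label{sec:converse}

We use the network \eqref{eq:example}, for which both outer regions contain a point of sum rate $2ML$. Fix $M$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $b\to\infty$ and are uniform over all codes. We omit the terms from Fano's inequality, which vanish as the block length $n$ grows.

For an achievable $R$, let $\rho_j=\frac12\sum_{i\le j}(R_{A_i}+R_{B_i})$. Let $\cG_j$ consist of all the downlink noises and the messages of the pairs $i>j$. Given the downlink noises, $X_u[t]$ is a function of $(W_u,Y^{t-1})$. Put
\[
\eta_j=\tfrac1n\de(Y^n\mid\cG_j)-\tfrac12\log 2\pi e,\qquad
c_j=\tfrac1{2n}\big[I(W_{A_j};Y^n\mid\cG_j)+I(W_{B_j};Y^n\mid\cG_j)\big],\qquad s_j=\sum_{i\le j}c_i .
\]
The number $c_j\ge0$ measures the carry of pair $j$. We have $\eta_0=0$ and
\[
n(\eta_j-\eta_{j-1})=I(W_{B_j};Y^n\mid\cG_j)+I(W_{A_j};Y^n\mid W_{B_j},\cG_j).
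\]
By Fano's inequality the last term is at least $nR_{A_j}$. Average this with the symmetric statement and sum over the pairs to get
\begin{equation}\label{eq:carry}
\eta_j\ge\rho_j+s_j .
\end{equation}

\begin{lemma}\label{lem:converse}
Every achievable tuple of the network \eqref{eq:example} satisfies
\[
\sum_{j=1}^M4^{\rho_j-jL}\le\frac{8e}\pi+o(1),\qquad
\sum_{j=0}^{M-1}4^{\rho_M-\rho_j-(M-j)L}\le1+o(1).
\]
\end{lemma}

\begin{proof}
\emph{Uplink.} Fix $j$ and let $\cF_t=(\cG_j,Y^{t-1})$. Let $V[t]$ be $Y[t]$ minus the signals of the pairs $i>j$; these signals are determined by $\cF_t$. Let $m_t$ be the conditional median of $V[t]$ given $\cF_t$, and let $\phi_t=\operatorname{sign}(V[t]-m_t)$. This is a fair sign given $\cF_t$. Every real random variable satisfies $\de(W)\le\log(2e\,\E|W|)$. Together with Jensen's inequality this gives
\[
\sqrt{\frac{\pi}{2e}}\;2^{\eta_j}\le\frac1n\sum_t\E\big|V[t]-m_t\big|=\frac1n\sum_t\E\big[V[t]\phi_t\big].
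\]
For $u\in\{A_j,B_j\}$ let $\mu_t=\E[\phi_t\mid\cF_t,W_u]$. Then $\E[X_u[t]\phi_t]=\E[X_u[t]\mu_t]$. Pinsker's inequality gives $\E\mu_t^2\le2\ln2\cdot I(W_u;Y[t]\mid\cF_t)$. By the Cauchy--Schwarz inequality and the power constraints, pair $j$ contributes at most $b^j\sqrt{8c_j\ln2}$ to the right side above. The noise and the weaker pairs contribute $O(b^{j-1})$. With \eqref{eq:carry} we obtain
\[
\sqrt{\frac{\pi}{2e}}\;2^{\rho_j-jL}\le\sqrt{8\ln2\cdot c_j4^{-s_j}}+O(1/b).
\]
Since $\sum_jc_j4^{-s_j}\le\int_0^\infty4^{-s}ds=1/(2\ln2)$, squaring and summing proves the first inequality.

\emph{Downlink.} We follow the converses for Gaussian broadcast channels with feedback in \cite{ElGamal81,OzarowLeung}. Call $B_{M+1-i}$ receiver $i$. It has gain $b^i$ and output $Y_i$, and it wants a message $W_i$ of rate $R_i$. Put
\[
\nu_i=\Big(\sum_{l\le i}b^{2l}\Big)^{-1},\qquad \tilde Y_i[t]=\nu_i\sum_{l\le i}b^lY_l[t].
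\]
Then $\tilde Y_i[t]$ is $X_R[t]$ plus Gaussian noise of variance $\nu_i$. The component of $(Y_1[t],\dots,Y_i[t])$ orthogonal to the gain vector is independent of $\tilde Y_i[t]$, the messages and the past. In particular, $\tilde Y_i[t]-\tilde Y_{i+1}[t]$ is Gaussian with variance $\nu_i-\nu_{i+1}$, and is independent of $\tilde Y_{i+1}[t]$, the messages and the past. Define $\psi_{i,l}$ by
\[
\tfrac12\log(2\pi e\,\psi_{i,l})=\frac1n\sum_t\de\big(\tilde Y_i[t]\ \big|\ Y_1^{t-1},\dots,Y_i^{t-1},\ W_{B_1},\dots,W_{B_M},\ W_1,\dots,W_l\big).
\]
The power constraint gives $\psi_{1,0}\le1+\nu_1$, and Fano's inequality gives $\psi_{i,i-1}\ge4^{R_i}\psi_{i,i}$. Conditioning also on $Y_{i+1}^{t-1}$, and then using the conditional entropy power inequality and Jensen's inequality, gives $\psi_{i,i}\ge\psi_{i+1,i}+\nu_i-\nu_{i+1}$. This also holds for $i=M$ if we set $\psi_{M+1,M}=\nu_{M+1}=0$. Chaining these inequalities yields
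\[
\sum_{i=1}^M4^{R_1+\dots+R_i}(\nu_i-\nu_{i+1})\le1+\nu_1 .
\]
Here $\nu_i-\nu_{i+1}=4^{-iL}(1-o(1))$. The same bound holds for the messages from the $B$'s to the $A$'s. Averaging the two bounds, and using the convexity of $4^x$, proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
By the Cauchy--Schwarz inequality, Lemma \ref{lem:converse} and $\rho_0=0$,
\[
M\,2^{\rho_M-ML}=\sum_{j=0}^{M-1}2^{\rho_j-jL}\,2^{\rho_M-\rho_j-(M-j)L}\le\sqrt{1+8e/\pi}+o(1).
\]
Since $1+8e/\pi<8$, the sum rate $2\rho_M$ is at most $2ML-2\log M+3$ for large $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:restricted}(b)]
We may assume $\rho_M\ge ML-M$, since otherwise the loss exceeds $2M$. The second inequality of Lemma \ref{lem:converse} then gives $\rho_j\ge jL-M-o(1)$ for all $j$. We show that $c_j\ge\frac12-o(1)$.

Let $X,X'\in\mathbb R^n$ be the received signals of $A_j$ and $B_j$. Let $V$ be the relay's noise plus the received signals of the pairs $i<j$. The encoders are restricted, so $X,X',V$ are independent. Let $V^{(l)}$ be a sum of $l$ independent copies of $V$, and put
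\[
f(l)=\tfrac1{2n}\big[\de(X+V^{(l)})+\de(X'+V^{(l)})\big]-\tfrac12\log2\pi e .
\]
By \eqref{eq:carry}, $f(1)=\eta_j-c_j\ge\rho_j\ge jL-M-o(1)$. Let $q=\lfloor L\rfloor$. The average variance of the coordinates of $V^{(2^q)}$ is $O(b^{2j-1})$, so $f(2^q)\le jL+o(1)$.

Now $2nc_j=I(X;X+X'+V)+I(X';X+X'+V)$, and adding independent noise cannot increase either term. Hence, for every $l\ge1$,
\[
c_j\ge\tfrac1n\de(X+X'+V^{(2l)})-\tfrac12\log2\pi e-f(2l)\ge f(l)+\tfrac12-f(2l).
\]
The last step is the entropy power inequality, applied to $X$ plus $l$ copies of $V$ and $X'$ plus the other $l$ copies, followed by the AM--GM inequality. Averaging over $l=1,2,4,\dots,2^{q-1}$ gives
\[
c_j\ge\frac12-\frac{f(2^q)-f(1)}q\ge\frac12-o(1).
\]
Finally, independence of the inputs gives $\eta_M\le C(2\sum_jb^{2j})=ML+\frac12+o(1)$. By \eqref{eq:carry}, $2\rho_M\le2ML-(M-1)+o(1)$.
\end{proof}

\section{Remarks}\label{sec:remarks}

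\emph{The gain from feedback.} In the network \eqref{eq:example}, Theorem \ref{thm:main}(b) achieves a sum rate of at least $2ML-3\log M-20$. Restricted encoders achieve at most $2ML-(M-1)+o(1)$. Letting the users react to the relay thus gains at least $M-3\log M-21-o(1)$ bits, although the feedback shares the downlink with the data.

\emph{Adaptive half-duplex schedules.} The result of \cite{AKSH} assumes a fixed schedule. In the Gaussian approximation this assumption costs at most four more bits. Let the relay choose its mode at each time from its past observations, and let powers be averaged over the whole block. Let $\tau$ be the expected fraction of listening time, taken along a subsequence of codes on which it converges. The mode is known on the receiving side of an uplink cut, and it conveys at most one bit per channel use across a downlink cut. The cut-set argument and Jensen's inequality therefore give
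\begin{align*}
R(\cS)&\le\tau\,C\Big(\big(\textstyle\sum_{u\in\cS}h_u\big)^2/\tau\Big)\le\tau U(\cS)+\tfrac12,\\
R(\cS)&\le1+(1-\tau)\,C\Big(\textstyle\sum_{u\in\cS}g_{\bar u}^2/(1-\tau)\Big)\le(1-\tau)D(\cS)+\tfrac32 .
\end{align*}
Repeat the proof of Theorem \ref{thm:main}(b) with $\Delta_U+\frac12$ and $\Delta_D+\frac32$; if $\tau\in\{0,1\}$ this leaves the zero tuple. It follows that our scheme, with a fixed schedule, comes within $3\log M+24$ bits in total of every tuple achievable with an adaptive one.

\emph{The two links separately.} Each inequality of Lemma \ref{lem:converse} uses the gains of only one link. Make the other link arbitrarily strong. Give rate $L-\Delta$ to both users of the pair that is weakest on the remaining link, and rate $L$ to all other users. Every cut then has slack at least $\Delta$, and the sum in the relevant inequality equals $M4^{-\Delta}$. So Theorem \ref{thm:main}(a) fails if $\Delta_D<\frac12\log M$ or if $\Delta_U<\frac12\log(M/7)$. Our value of $\Delta_D$ is therefore optimal to within $5$ bits, and the leading term of $\Delta_U$ is optimal to within a factor of $2$.

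\section{Conclusions}\label{sec:conc}

The tightness of the cut-set bound in the deterministic multi-pair network carries over to the Gaussian network with a worst-case total loss between $2\log M-3$ and $3\log M+20$ bits. The average loss per user thus tends to zero as $M$ grows, uniformly in the channel gains. Our upper bound is below the earlier total of $M+\log M$ bits for all $M\ge30$. With restricted encoders the worst-case total loss is between $M-1$ and $M$ bits, and half a bit per user is the best universal constant. We have not determined the coefficient of $\log M$ in the unrestricted case. The difference between our bounds comes from the uplink, where the necessary slack lies between $\frac12\log M-O(1)$ and $\log M+5$.

\begin{thebibliography}{99}
\bibitem{Shannon} C. E. Shannon, ``Two-way communication channels,'' in \emph{Proc. 4th Berkeley Symp. Math. Statist. Probab.}, 1961.
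\bibitem{Meulen} E. C. van der Meulen, ``Three-terminal communication channels,'' \emph{Adv. Appl. Probab.}, vol. 3, 1971.
\bibitem{Wilson} M. P. Wilson, K. Narayanan, H. D. Pfister and A. Sprintson, ``Joint physical layer coding and network coding for bidirectional relaying,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\bibitem{Nam} W. Nam, S.-Y. Chung and Y. H. Lee, ``Capacity of the Gaussian two-way relay channel to within 1/2 bit,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
\bibitem{AKSH} A. S. Avestimehr, M. A. Khajehnejad, A. Sezgin and B. Hassibi, ``Capacity region of the deterministic multi-pair bi-directional relay network,'' in \emph{Proc. IEEE ITW}, 2009; arXiv:0903.2653.
\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi and D. N. C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{SAKH} A. Sezgin, A. S. Avestimehr, M. A. Khajehnejad and B. Hassibi, ``Divide-and-conquer: Approaching the capacity of the two-pair bidirectional Gaussian relay network,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012; arXiv:1001.4271.
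\bibitem{Yuan} X. Yuan, H. Xin, S.-C. Liew and Y. Li, ``Capacity of the Gaussian two-pair two-way relay channel to within 1/2 bit,'' arXiv:1704.04641.
\bibitem{SCAF} ``The capacity gap calculation for multi-pair bidirectional Gaussian relay networks based on successive compute-and-forward strategy,'' \texttt{ir.lib.nycu.edu.tw/handle/11536/134311}. The gaps are quoted from the abstract.
\bibitem{WuOzgur} X. Wu and A. \"Ozg\"ur, ``Cut-set bound is loose for Gaussian relay networks,'' arXiv:1606.01374.
\bibitem{Chern} B. Chern and A. \"Ozg\"ur, ``Achieving the capacity of the $N$-relay Gaussian diamond network within $\log N$ bits,'' arXiv:1207.5660.
\bibitem{Fong} S. L. Fong and R. W. Yeung, ``Feedback enlarges capacity region of two-way relay channel,'' in \emph{Proc. IEEE ISIT}, 2011.
\bibitem{SK} J. P. M. Schalkwijk and T. Kailath, ``A coding scheme for additive noise channels with feedback, Part I: No bandwidth constraint,'' \emph{IEEE Trans. Inf. Theory}, vol. 12, 1966.
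\bibitem{Ozarow} L. H. Ozarow, ``The capacity of the white Gaussian multiple access channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 30, 1984.
\bibitem{BenYishai} A. Ben-Yishai and O. Shayevitz, ``Interactive schemes for the AWGN channel with noisy feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{EGK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\bibitem{ZF} R. Zamir and M. Feder, ``On lattice quantization noise,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, 1996.
\bibitem{Schrijver} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem{Lapidoth} A. Lapidoth, ``Nearest neighbor decoding for additive non-Gaussian noise channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, 1996.
\bibitem{KM} J. K\"orner and K. Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.
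\bibitem{Nazer} B. Nazer, V. Cadambe, V. Ntranos and G. Caire, ``Expanding the compute-and-forward framework: Unequal powers, signal levels, and multiple linear combinations,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016; arXiv:1504.01690.
\bibitem{ElGamal81} A. El Gamal, ``The capacity of the physically degraded Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, 1981.
\bibitem{OzarowLeung} L. H. Ozarow and S. K. Leung-Yan-Cheong, ``An achievable region and outer bound for the Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 30, 1984.
\end{thebibliography}

\end{document}
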